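\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the minimality of the\\ Lecomte--Zelen\'y digraph $\mathbb{G}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Gr}{\mathrm{Graph}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\inj}{\preceq^{\mathrm{inj}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~03E15, 54H05}

\ufootnote{{\it Keywords and phrases.}~analytic digraph, Borel chromatic number, dichotomy, injective homomorphism, minimal}

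\noindent{\bf Abstract.} Lecomte and Zelen\'y found a digraph $\mathbb{G}_1$, incomparable with $\mathbb{G}_0$, which is minimal for injective Borel or continuous homomorphisms among the analytic digraphs of uncountable Borel chromatic number. We give a short classical proof of this theorem and of the embedding theorem behind it. The embedding is a uniform limit of maps with finite range, and a single splitting lemma provides both its edges and its injectivity.

\section{Introduction}

We follow [K] for descriptive set theory. A {\bf digraph} on a set $X$ is a relation $A\subseteq X^2$ disjoint from the diagonal $\Delta(X)$. Its {\bf inverse} is $A^{-1}:=\{(y,x)\mid (x,y)\in A\}$, its {\bf symmetrization} is $s(A):=A\cup A^{-1}$, and it is a {\bf graph} if $A=A^{-1}$. A set $B\subseteq X$ is {\bf independent} if $A\cap B^2=\emptyset$. When $X$ is Polish, $A$ has {\bf countable Borel chromatic number} if countably many independent Borel sets cover $X$.

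A {\bf homomorphism} from $(X,A)$ into $(X',A')$ is a map $h:X\to X'$ with $(h\times h)[A]\subseteq A'$. The notation $(X,A)\inj_c(X',A')$, respectively $(X,A)\inj_B(X',A')$, means that there is an injective continuous, respectively injective Borel, homomorphism. A member of a quasi-ordered class is {\bf minimal} if it is below every member that is below it. An {\bf antichain} is a family of pairwise incomparable members.

\head{Example.} Let $\psi:\omega\to 2^{<\omega}$ list the finite binary sequences by length, and lexicographically within each length. As $|\psi(n)|\leq n$, we can pad $\psi(n)$ with zeros to get a sequence $s_n$ of length $n$. The digraph $\mathbb{G}_0$ on $2^\omega$ is the union of the graphs of the maps $s_n0\gamma\mapsto s_n1\gamma$, for $n\in\omega$.

\medskip

The next result was proved for graphs in [K-S-T]. For digraphs, see Theorem 1.4 in [L2].

\begin{thm}\label{kst} (Kechris, Solecki, Todor\v cevi\'c) If $A$ is an analytic digraph of uncountable Borel chromatic number on a Polish space $X$, then there is a continuous homomorphism from $(2^\omega,\mathbb{G}_0)$ into $(X,A)$.\end{thm}

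For acyclic graphs and for locally countable graphs, [K-S-T] also provides an injective homomorphism. Lecomte showed in [L1] that this is impossible in general. The argument given there, due to Miller, uses maps satisfying $g_m\circ g_n=g_m$ for $m<n$. In [L-Z], Lecomte and Zelen\'y built a minimal digraph from maps of this kind. Here is their definition.

\head{Example.} Put $q_0:=0$, $q_{n+1}:=32^{q_n}$ and $\ell_n:=2^{q_n}$, so that $n\leq q_n<\ell_n$. Let $t_n$ be $\psi(n)$ padded with zeros up to length $\ell_n$, and let $S_n$ be the set of positive multiples of $\ell_n$. The maps $\theta_n:\omega\to\omega$ and $g_n:N_{t_n0}\to N_{t_n1}$ are given by
$$\theta_n(i):=\begin{cases} i&\text{if }i\notin S_n,\\ 2i+\ell_n&\text{if }i\in S_n,\end{cases}
\qquad\qquad
g_n(\alpha)(i):=\begin{cases}1&\text{if }i=\ell_n,\\ \alpha\big(\theta_n(i)\big)&\text{if }i\neq\ell_n.\end{cases}$$
Then $\mathbb{G}_1:=\bigcup_{n\in\omega}\Gr(g_n)$.

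\medskip

The main result of [L-Z] is the following (Theorem 1.3 there).

\begin{thm}\label{min} (Lecomte, Zelen\'y) Let $\mathfrak C\in\{c,B\}$. The digraphs $\mathbb{G}_0$, $\mathbb{G}_1$ and $\mathbb{G}_1^{-1}$ form a $\inj_{\mathfrak C}$-antichain, and each of them is $\inj_{\mathfrak C}$-minimal among the analytic digraphs of uncountable Borel chromatic number on Polish spaces.\end{thm}

It rests on an embedding theorem (Theorem 1.8 in [L-Z]), whose statement needs some vocabulary.

\head{Notation.} For a sequence $(f_n)$ of partial maps from $X$ into $X$, we write $A^f:=\bigcup_{n\in\omega}\Gr(f_n)$. An equality $y=f_n(x)$ always includes the assertion that $f_n(x)$ is defined.

\begin{defi} Let $(f_n)$ be a sequence of partial maps from a Polish space $X$ into itself.\smallskip

(a) $(f_n)$ is a {\bf Borel system} if each $f_n$ has a Borel graph and no fixed point.\smallskip

(b) $(f_n)$ is {\bf absorbing} if $f_m\big(f_n(x)\big)=f_m(x)$ whenever $m<n$ and both sides are defined.\smallskip

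(c) $\big(X,(f_n)\big)$ is a {\bf complex situation} if $X\neq\emptyset$, each $f_n$ is continuous and open with open domain and range, and $\Delta(X)\subseteq\overline{A^f}\setminus A^f$.\end{defi}

\begin{thm}\label{emb} (Lecomte, Zelen\'y) If $\big(X,(f_n)\big)$ is a complex situation and $(f_n)$ is absorbing, then $(2^\omega,\mathbb{G}_1)\inj_c(X,A^f)$.\end{thm}

We give new proofs of Theorems \ref{min} and \ref{emb}. Both will be derived from a dichotomy in which no continuity or openness is assumed.

\begin{thm}\label{main} Let $(f_n)$ be an absorbing Borel system on a Polish space $X$, and $A\subseteq A^f$ be analytic. Then exactly one of the following holds:\smallskip

(a) $A$ has countable Borel chromatic number,\smallskip

(b) $(2^\omega,\mathbb{G}_1)\inj_c(X,A)$.\end{thm}

The proof in [L-Z], the only earlier one that we know of, has three main parts. The Gandy--Harrington topology and effective reflection first reduce the problem to a special kind of complex situation. A multiple copying procedure on finite forests then provides injectivity. Finally, five families of finite objects are defined by a simultaneous induction, and their growth is estimated, in order to index a Cantor scheme.

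None of these parts is needed here. We remove from $X$, once and for all, a set of countable Borel chromatic number. In what remains, any finite configuration has two nearby copies joined by an edge at a prescribed point (Lemma \ref{pert}). Absorption allows us to glue two such copies together, which splits one value of an approximate homomorphism into two adjacent values (Lemma \ref{split}). Splitting once takes care of the next map $g_n$. Injectivity comes from the same lemma, since an approximation with as many values as possible has nothing left to split. The only numerical estimate is $3^n\ell_n<\ell_{n+1}$.

Several ideas come from earlier work. Lemma \ref{pert} is a variation on the classical proofs of Theorem \ref{kst} by Miller [Mi] and, more closely, by Bernshteyn [B], who works with a $\sigma$-ideal of sets of homomorphisms of finite graphs (see also [Ma]). Copying the predecessors of a point, and carrying the absorption identity along a path, both occur in [L-Z]. Lemma \ref{baire}, Lemma \ref{basic} and the passage to a $K_\sigma$ digraph in Lemma \ref{closed} are also essentially in [L-Z]. Everything we need is proved below, apart from Theorem \ref{kst} and textbook facts from [K]. Theorem \ref{kst} only serves to replace an analytic digraph with a Borel one. We do not revisit the results of [L-Z] on infinite antichains and bases.

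Section 2 reduces Theorem \ref{main} to maps with closed graphs. Section 3 deals with the target space, and Section 4 with $\mathbb{G}_1$. We prove Theorems \ref{main} and \ref{emb} in Section 5, and Theorem \ref{min} in Section 6.

\section{Some basic facts about Borel systems}

\begin{lem}\label{baire} If $\big(X,(f_n)\big)$ is a complex situation, then $(f_n)$ is a Borel system and $A^f$ has uncountable Borel chromatic number. In particular, $\mathbb{G}_0$ has uncountable Borel chromatic number.\end{lem}

\noindent{\bf Proof.} The first assertion is clear. If countably many independent Borel sets cover $X$, then one of them, say $B$, is comeager in a nonempty open set $U$. For some $n$, the open set $V:=U\cap f_n^{-1}(U)$ is nonempty. Preimages of meager sets under a continuous open map are meager, so $B\cap f_n^{-1}(B)$ is comeager in $V$. It is thus nonempty, and $B$ is not independent.

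The maps defining $\mathbb{G}_0$ form a complex situation, since every finite binary sequence is an initial segment of some $s_n$.\eop

\begin{lem}\label{closed} Let $(f_n)$ be a Borel system on $X$, and $A\subseteq A^f$ be analytic of uncountable Borel chromatic number. Then there are a finer Polish topology on $X$, with the same Borel sets, and restrictions $f'_n$ of the $f_n$'s whose graphs are closed for this topology, such that $A^{f'}$ is contained in $A$ and has uncountable Borel chromatic number.\end{lem}

\noindent{\bf Proof.} Let $e$ be a homomorphism given by Theorem \ref{kst}. The set $K:=(e\times e)[\mathbb{G}_0]$ is a $K_\sigma$ subset of $A$. Its Borel chromatic number is uncountable, since that of $\mathbb{G}_0$ is. Let $f'_n$ be the map whose graph is $K\cap\Gr(f_n)$, so that $A^{f'}=K$.

Fix a countable basis $\mathcal U$ of $X$ with $X\in\mathcal U$. Injective continuous images of Borel sets are Borel (15.1 in [K]), so the sets $(f'_n)^{-1}(U)$, for $n\in\omega$ and $U\in\mathcal U$, are Borel. Some finer Polish topology with the same Borel sets makes all of them clopen (13.5 in [K]). The graph of $f'_n$ is then closed, since
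$$y=f'_n(x)\ \Leftrightarrow\ \forall U\in\mathcal U\ \ \big(y\in U\Rightarrow x\in(f'_n)^{-1}(U)\big).\eqno\square$$

\section{The lemma providing the perturbations}

In this section, $(f_n)$ is a Borel system on $X$ with closed graphs, $A^f$ has uncountable Borel chromatic number, and $d$ is a complete compatible metric on $X$.

\head{Notation.} Let $F\subseteq X$ be finite, $m\in\omega$ and $\varepsilon>0$. A map $p:F\to X$ is an {\bf $(m,\varepsilon)$-perturbation} if $d\big(p(x),x\big)<\varepsilon$ for each $x\in F$, and $p(y)=f_l\big(p(x)\big)$ whenever $x,y\in F$, $l<m$ and $y=f_l(x)$.

\begin{lem}\label{pert} There is a nonempty set $Y\subseteq X$ with the following property. If $F\subseteq Y$ is finite, $x\in F$, $m\in\omega$ and $\varepsilon>0$, then there are $l\geq m$ and $(m,\varepsilon)$-perturbations $p_0,p_1:F\to Y$ such that $p_1(x)=f_l\big(p_0(x)\big)$.\end{lem}

\noindent{\bf Proof.} Call a set {\bf small} if it is a countable union of independent Borel sets. By assumption, $X$ is not small.

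We first recall why an independent analytic set $P$ is contained in an independent Borel set. Write $\Gamma(Q)$ for the set of $s(A^f)$-neighbors of points of $Q$, which is analytic if $Q$ is. Disjoint analytic sets are separated by a Borel set (14.7 in [K]), so some Borel set $B_0\supseteq P$ misses $\Gamma(P)$. Then $P$ misses $\Gamma(B_0)$, and so does some Borel set $B_1\supseteq P$. The set $B_0\cap B_1$ is as required.

Fix a countable basis of $X$. A {\bf pattern} $\pi$ consists of basic open sets $U_0,\dots,U_r$ and a finite set $E\subseteq\{0,\dots,r\}^2\times\omega$. It defines the Borel set
$$R_\pi:=\big\{(y_i)_{i\leq r}\in U_0\times\dots\times U_r\mid\forall(i,j,l)\in E\ \ y_j=f_l(y_i)\big\}.$$
A set {\bf blocks} $\pi$ if it contains at least one coordinate of each element of $R_\pi$. As there are countably many patterns, a single small set $M$ blocks every pattern that is blocked by some small set. We put $Y:=X\setminus M$, which is Borel and nonempty.

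Let $F,x,m,\varepsilon$ be given, and list $F$ injectively as $x_0=x,x_1,\dots,x_r$. Let $E$ be the set of triples $(i,j,l)$ with $l<m$ and $x_j=f_l(x_i)$. Choose basic open sets $U_i\ni x_i$ of diameter less than $\varepsilon$. As $(x,x)$ is not in the closed set $\bigcup_{l<m}\Gr(f_l)$, we can arrange that $U_0^2$ misses this set. The resulting pattern $\pi$ is not blocked by $M$, because of $(x_i)_{i\leq r}$. So no small set blocks it.

Consider the analytic set $P:=\{y_0\mid(y_i)_{i\leq r}\in R_\pi\cap Y^{r+1}\}$. If $P$ were independent, it would lie in an independent Borel set $B$, and the small set $M\cup B$ would block $\pi$. Hence there are $(y_i)_{i\leq r},(z_i)_{i\leq r}\in R_\pi\cap Y^{r+1}$ and $l\in\omega$ with $z_0=f_l(y_0)$. The choice of $U_0$ gives $l\geq m$. We take $p_0(x_i):=y_i$ and $p_1(x_i):=z_i$.\eop

\head{Notation.} For $u,v:2^\omega\to X$, we put $d(u,v):=\sup_\alpha d\big(u(\alpha),v(\alpha)\big)$. If $u$ has finite range, then $\gap(u)$ is the least of $1$ and of the distances between distinct values of $u$. Given such maps $u_0,\dots,u_n$, we put
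$$\varepsilon_n:=2^{-n-2}\min_{k\leq n}\gap(u_k).$$

\begin{lem}\label{limit} Let $u_n:2^\omega\to X$ be continuous maps with finite range such that $d(u_{n+1},u_n)<\varepsilon_n$ for each $n$. Then $(u_n)$ converges to a continuous map $h$, and $h(\alpha)\neq h(\beta)$ as soon as $u_n(\alpha)\neq u_n(\beta)$ for some $n$.\end{lem}

\noindent{\bf Proof.} The convergence is uniform, and $d(h,u_n)<\sum_{j\geq n}\varepsilon_j\leq\gap(u_n)/2$.\eop

\section{The combinatorial properties of $\mathbb{G}_1$}

\begin{lem}\label{basic} (a) $\big(2^\omega,(g_n)\big)$ is a complex situation, and $g_n^{-1}(\{\beta\})$ is uncountable for each $\beta\in N_{t_n1}$.\smallskip

(b) Let $k<n$ and $\alpha\in N_{t_n0}$. If one of $g_k\big(g_n(\alpha)\big)$ and $g_k(\alpha)$ is defined, then both are, and they are equal.\smallskip

(c) If $k\leq n$ and $\alpha\in N_{t_k0}$, then $\alpha|(\ell_n+1)<_{\mathrm{lex}}g_k(\alpha)|(\ell_n+1)$.\end{lem}

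\noindent{\bf Proof.} (a) The map $\theta_n$ fixes each $i<\ell_n$. It sends $\{i\mid i>\ell_n\}$ injectively into itself, omitting the even multiples of $\ell_n$. So $g_n$ replaces $t_n0$ with $t_n1$, erases infinitely many of the later coordinates, and renumbers the others. It is therefore continuous, open and onto $N_{t_n1}$, with uncountable fibers and no fixed point. Each $N_s^2$ meets $\mathbb{G}_1$, since $s$ is an initial segment of some $t_n$.

(b) The sequences $\alpha$ and $g_n(\alpha)$ agree outside $S_n$. The elements of $S_n$ are positive even multiples of $\ell_k$. So $S_n$ contains no $i\leq\ell_k$, and no value of $\theta_k$. These are the only coordinates on which the domain and the values of $g_k$ depend.

(c) The sequence $\alpha$ begins with $t_k0$, and $g_k(\alpha)$ begins with $t_k1$.\eop

\head{Notation.} An {\bf $n$-word} is a composition of finitely many maps taken from $\{g_k\mid k<n\}$. It is a partial map on $2^\omega$, and the empty word is the identity. For $C\subseteq 2^\omega$, we put
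$$\Pre_n(C):=\bigcup\big\{w^{-1}(C)\mid w\text{ is an $n$-word}\big\}.$$
The next lemma says that an edge leaving $\Pre_n(C)$ ends at a point which is also the end of an edge starting in $C$.

\begin{lem}\label{exit} Let $k<n$ and $\alpha\in\Pre_n(C)\cap N_{t_k0}$. Then $g_k(\alpha)\in\Pre_n(C)$, or $g_k(\alpha)=g_k(\gamma)$ for some $\gamma\in C\cap N_{t_k0}$.\end{lem}

\noindent{\bf Proof.} We use induction on the length of an $n$-word sending $\alpha$ into $C$. If it is empty, take $\gamma:=\alpha$. Otherwise, let $g_j$ be the first map applied. Then $\beta:=g_j(\alpha)$ is sent into $C$ by a shorter word. If $j=k$, then $g_k(\alpha)=\beta\in\Pre_n(C)$. If $j<k$, then $g_j\big(g_k(\alpha)\big)=\beta$ by Lemma \ref{basic}.(b), and again $g_k(\alpha)\in\Pre_n(C)$. If $j>k$, then $g_k(\beta)=g_k(\alpha)$ by Lemma \ref{basic}.(b), and the induction hypothesis applies to $\beta$.\eop

\head{Notation.} Fix $n$. Two points of $2^\omega$ are {\bf $n$-equivalent} if they belong to the same sets of the form $w^{-1}(N_s)$, where $w$ is an $(n+1)$-word and $s\in 2^{\ell_n+1}$. The equivalence classes are the {\bf $n$-cells}.

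\begin{lem}\label{cells} (a) Each $N_s$ with $|s|\leq\ell_n+1$ is a union of $n$-cells. If $C$ is a union of $n$-cells, then so are $\Pre_n(C)$ and $\Pre_{n+1}(C)$.\smallskip

(b) If $\alpha|\ell_{n+1}=\beta|\ell_{n+1}$, then $\alpha$ and $\beta$ are in the same $n$-cell. In particular, there are finitely many $n$-cells.\smallskip

(c) Any two distinct $n$-cells can be named $C,C'$ in such a way that $C'\cap\Pre_{n+1}(C)=\emptyset$.\end{lem}

\noindent{\bf Proof.} (a) For the first assertion, use the empty word. For the second, let $\alpha,\beta$ be $n$-equivalent and $w$ be an $(n+1)$-word defined at $\alpha$. Then $w$ is defined at $\beta$, and $w(\alpha),w(\beta)$ are $n$-equivalent since a composition of words is a word.

(b) Assume that $\alpha,\beta$ are not $n$-equivalent, and let $w=g_{k_r}\circ\dots\circ g_{k_1}$ be a shortest $(n+1)$-word witnessing this. If $r\geq 1$, then the domain of $w$ is the preimage of $N_{t_{k_r}0}$ under a shorter word, so it contains both points or neither. Thus $w(\alpha)$ and $w(\beta)$ are both defined, and they differ at some coordinate $\leq\ell_n$.

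We cannot have $k_{j+1}=k_j$, as the range of $g_{k_j}$ misses its domain. We cannot have $k_{j+1}<k_j$, as deleting $g_{k_j}$ would then change neither $w(\alpha)$ nor $w(\beta)$, by Lemma \ref{basic}.(b). We cannot have $k_r=n$, as all the values of $g_n$ begin with $t_n1$. So $k_1<\dots<k_r<n$, and $r\leq n$.

Now if $g_k(\gamma)$ and $g_k(\delta)$ differ at $i$, then $\gamma$ and $\delta$ differ at $\theta_k(i)\leq 3i$. Hence $\alpha$ and $\beta$ differ at a coordinate which is at most
$$3^n\ell_n\leq 6^{q_n}\leq q_{n+1}<\ell_{n+1}.$$

(c) Name the cells so that $C\subseteq N_s$ and $C'\subseteq N_{s'}$, where $s\leq_{\mathrm{lex}}s'$ have length $\ell_n+1$. By Lemma \ref{basic}.(c), no nonempty $(n+1)$-word sends a point of $C'$ into $N_s$. The empty word does not send a point of $C'$ into $C$ either.\eop

\section{The construction of the homomorphism}

For the next lemma, we keep the assumptions of Section 3 and the set $Y$ given by Lemma \ref{pert}, and we also assume that $(f_n)$ is absorbing.

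\head{Notation.} Let $\sigma\in\omega^n$. A {\bf $\sigma$-approximation} is a map $u:2^\omega\to Y$ with finite range such that
$$u\big(g_k(\alpha)\big)=f_{\sigma(k)}\big(u(\alpha)\big)\quad\text{for all }k<n\text{ and }\alpha\in N_{t_k0}.\eqno(*)$$

\begin{lem}\label{split} Let $\sigma\in\omega^n$, $u$ be a $\sigma$-approximation and $\varepsilon>0$. Let $C,C'\subseteq 2^\omega$ be nonempty sets such that $u$ is constant on $C\cup C'$ and $C'\cap\Pre_n(C)=\emptyset$. Then there are a $\sigma$-approximation $v$ and $l\in\omega$ such that\smallskip

(a) $d(v,u)<\varepsilon$,\smallskip

(b) $v(\beta)=f_l\big(v(\alpha)\big)$ for all $\alpha\in C$ and $\beta\in C'$,\smallskip

(c) $v(\alpha)$ depends only on $u(\alpha)$ and on whether $\alpha\in\Pre_n(C)$.\end{lem}

\noindent{\bf Proof.} Let $F$ be the range of $u$, $x$ be the value of $u$ on $C\cup C'$, and $m$ be greater than all the $\sigma(k)$'s. Lemma \ref{pert} gives $l$, $p_0$ and $p_1$. The maps $v_0:=p_0\circ u$ and $v_1:=p_1\circ u$ are $\sigma$-approximations. We put
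$$v(\alpha):=\begin{cases}v_0(\alpha)&\text{if }\alpha\in\Pre_n(C),\\ v_1(\alpha)&\text{otherwise.}\end{cases}$$
Properties (a)--(c) are immediate, and we have to check $(*)$ for $v$. Let $k<n$ and $\alpha\in N_{t_k0}$. If $\alpha$ and $g_k(\alpha)$ are both inside $\Pre_n(C)$, or both outside, then $(*)$ is inherited from $v_0$ or $v_1$. Since $g_k(\alpha)\in\Pre_n(C)$ implies $\alpha\in\Pre_n(C)$, the only other case is that $\alpha$ is inside and $g_k(\alpha)$ is outside.

In this case, Lemma \ref{exit} gives $\gamma\in C\cap N_{t_k0}$ with $g_k(\gamma)=g_k(\alpha)$. By $(*)$ for $v_i$ at $\gamma$,
$$v_i\big(g_k(\alpha)\big)=f_{\sigma(k)}\big(p_i(x)\big)\quad\text{for }i=0,1.$$
As $p_1(x)=f_l\big(p_0(x)\big)$ and $\sigma(k)<l$, absorption shows that these two points are equal. Therefore
$$v\big(g_k(\alpha)\big)=v_1\big(g_k(\alpha)\big)=v_0\big(g_k(\alpha)\big)=f_{\sigma(k)}\big(v_0(\alpha)\big)=f_{\sigma(k)}\big(v(\alpha)\big).\eqno\square$$

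\head{Proof of Theorem \ref{main}.} By Lemmas \ref{baire} and \ref{basic}.(a), $\mathbb{G}_1$ has uncountable Borel chromatic number, so (a) and (b) exclude each other. Suppose that (a) fails. Absorption passes to restrictions, and a map which is continuous for a finer topology on $X$ is continuous for the given one. So by Lemma \ref{closed} we may assume that $A=A^f$ and that the $f_n$'s have closed graphs. We build $\phi\in\omega^\omega$ and maps $u_n:2^\omega\to Y$ such that
$$\begin{array}{ll}
(1)&u_n\text{ is a $(\phi|n)$-approximation,}\\
(2)&u_n(\alpha)\text{ depends only on }\alpha|\ell_n,\\
(3)&d(u_{n+1},u_n)<\varepsilon_n,\\
(4)&u_{n+1}(\alpha)\neq u_{n+1}(\beta)\text{ if }\alpha|\ell_n\neq\beta|\ell_n.
\end{array}$$
These conditions suffice. Indeed, by (2)--(4) and Lemma \ref{limit}, $(u_n)$ converges to a continuous injection $h$. If $\alpha\in N_{t_k0}$, then $\big(u_n(\alpha),u_n(g_k(\alpha))\big)$ is in the closed set $\Gr(f_{\phi(k)})$ for all $n>k$, by (1). So $\big(h(\alpha),h(g_k(\alpha))\big)\in A$.

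Let $u_0$ be any constant map into $Y$, and suppose that $\phi|n$ and $u_0,\dots,u_n$ have been defined.

\medskip

We first take care of $g_n$. By (2), $u_n$ is constant on $N_{t_n}$. By Lemma \ref{basic}.(c), $N_{t_n1}$ misses $\Pre_n(N_{t_n0})$. Lemma \ref{split}, applied to $u_n$, $\varepsilon_n$, $C:=N_{t_n0}$ and $C':=N_{t_n1}$, gives $v$ and $l$. We put $\phi(n):=l$. By Lemma \ref{split}.(b), $v$ is a $\big(\phi|(n+1)\big)$-approximation. By (2) and Lemmas \ref{split}.(c) and \ref{cells}.(a), $v$ is constant on each $n$-cell.

\medskip

We now take care of injectivity. Let $\mathcal V$ be the set of $\big(\phi|(n+1)\big)$-approximations which are constant on each $n$-cell and at distance less than $\varepsilon_n$ from $u_n$. We just saw that $\mathcal V\neq\emptyset$. As there are finitely many $n$-cells, we can choose $u_{n+1}\in\mathcal V$ with the largest possible number of values. It satisfies (1) and (3), and also (2) by Lemma \ref{cells}.(b).

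For (4), it is enough to see that $u_{n+1}$ takes distinct values on distinct $n$-cells, by Lemma \ref{cells}.(a). Suppose that it takes the same value on two cells $C\neq C'$, named as in Lemma \ref{cells}.(c). Apply Lemma \ref{split} to $\sigma:=\phi|(n+1)$, $u_{n+1}$, $C$, $C'$ and
$$\varepsilon:=\min\big\{\varepsilon_n-d(u_{n+1},u_n),\ \gap(u_{n+1})/2\big\}.$$
The resulting map $v'$ is in $\mathcal V$, by Lemmas \ref{split}.(a), \ref{split}.(c) and \ref{cells}.(a). By the choice of $\varepsilon$, it separates any two cells that $u_{n+1}$ separates. It also separates $C$ from $C'$, by Lemma \ref{split}.(b) and because no $f_l$ has a fixed point. So $v'$ has more values than $u_{n+1}$, a contradiction.\eop

\head{Proof of Theorem \ref{emb}.} By Lemma \ref{baire}, Theorem \ref{main} applies to $A:=A^f$, and its first alternative fails.\eop

\section{The minimality}

The minimality of $\mathbb{G}_0$ goes back to [K-S-T], where it is stated for graphs. For completeness, we derive the directed version from Section 3.

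\begin{lem}\label{g0} Let $(f_n)$ be a Borel system of injective maps on $X$, and $A\subseteq A^f$ be analytic of uncountable Borel chromatic number. Then $(2^\omega,\mathbb{G}_0)\inj_c(X,A)$.\end{lem}

\noindent{\bf Proof.} By Lemma \ref{closed}, we may assume that $A=A^f$ and that the graphs are closed. We build $\phi\in\omega^\omega$ and injections $v_n:2^n\to Y$ such that
$$v_n(s_k1t)=f_{\phi(k)}\big(v_n(s_k0t)\big)\quad\text{for all }k<n\text{ and }t\in 2^{n-k-1},$$
and such that the maps $u_n:\alpha\mapsto v_n(\alpha|n)$ satisfy the hypothesis of Lemma \ref{limit}. Their limit is then a continuous injection, and it is a homomorphism since the graphs are closed.

Take any $v_0(\emptyset)\in Y$. Given $v_n$, apply Lemma \ref{pert} to $F:=v_n[2^n]$, $x:=v_n(s_n)$, some $m$ greater than all the $\phi(k)$'s with $k<n$, and $\varepsilon_n$. Put $\phi(n):=l$ and $v_{n+1}(si):=p_i\big(v_n(s)\big)$. Only the injectivity of $v_{n+1}$ needs a proof. As $\varepsilon_n<\gap(u_n)/2$, we just have to exclude the equality $v_{n+1}(s0)=v_{n+1}(s1)$, for each $s\in 2^n$. Since $f_{\phi(k)}$ is injective, this equality holds for $s=s_k0t$ exactly when it holds for $s=s_k1t$. The pairs $\{s_k0t,s_k1t\}$ form a connected graph on $2^n$, by induction on $n$. The equality fails for $s=s_n$, so it fails for every $s$.\eop

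\head{Proof of Theorem \ref{min}.} The three digraphs are $K_\sigma$, and their Borel chromatic numbers are uncountable by Lemmas \ref{baire} and \ref{basic}.(a). Fix $L\in\{0,1\}$, and let $(g^L_n)$ be the sequence of maps defining $\mathbb{G}_L$. Let $A$ be an analytic digraph of uncountable Borel chromatic number on a Polish space $X$, and $e$ be an injective Borel homomorphism from $(X,A)$ into $(2^\omega,\mathbb{G}_L)$. The partial maps $f_n:=e^{-1}\circ g^L_n\circ e$ form a Borel system with $A\subseteq A^f$. They are injective if $L=0$. If $L=1$, then $(f_n)$ is absorbing, by Lemma \ref{basic}.(b). So Lemma \ref{g0} or Theorem \ref{main} gives $(2^\omega,\mathbb{G}_L)\inj_c(X,A)$. This proves the minimality of $\mathbb{G}_0$ and $\mathbb{G}_1$ for both quasi-orders. Reversing the edges gives that of $\mathbb{G}_1^{-1}$.

In $\mathbb{G}_1$, all out-degrees are countable and some in-degree is uncountable, by Lemma \ref{basic}.(a). The opposite holds in $\mathbb{G}_1^{-1}$, and all degrees are countable in $\mathbb{G}_0$. So neither $\mathbb{G}_1$ nor $\mathbb{G}_1^{-1}$ has an injective homomorphism into one of the other two digraphs. Finally, if $\mathbb{G}_0$ were below $\mathbb{G}_1$ or $\mathbb{G}_1^{-1}$, then that digraph would be below $\mathbb{G}_0$ by its minimality, and we have just excluded this.\eop

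\head{Remark.} The version for graphs (Theorem 7.4.(a) in [L-Z]) follows. Let $G$ be an analytic graph of uncountable Borel chromatic number on $X$, and $e$ be an injective Borel homomorphism from $G$ into $s(\mathbb{G}_L)$. The digraph $A:=G\cap(e\times e)^{-1}(\mathbb{G}_L)$ satisfies $s(A)=G$. So $(2^\omega,\mathbb{G}_L)\inj_c(X,A)$, and $\big(2^\omega,s(\mathbb{G}_L)\big)\inj_c(X,G)$. Thus $s(\mathbb{G}_0)$ and $s(\mathbb{G}_1)$ are minimal. They are incomparable, since only the first is locally countable.

\section{References}

\noindent [B]\ \ A. Bernshteyn, A proof of the Kechris--Solecki--Todor\v cevi\'c dichotomy, {\it unpublished note}

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1--44

\noindent [L1]\ \ D. Lecomte, On minimal non-potentially closed subsets of the plane, {\it Topology Appl.} 154, 1 (2007), 241--262

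\noindent [L2]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181--4193

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism, {\it preprint}, arXiv:1811.04738 (2018)

\noindent [Ma]\ \ T. Matos-Wiederhold, A concise proof of the $L_0$ dichotomy, {\it preprint}, arXiv:2604.02589 (2026)

\noindent [Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory, {\it Bull. Symbolic Logic} 18, 4 (2012), 554--575

\end{document}
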